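\documentclass{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\git}{/\!\!/}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\IH}{I\!H}
\newcommand{\pH}{{}^{p}\!H}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\mathbf{D}}

\begin{document}
\title[The Casimir class and the intersection cohomology of quotients]{The Casimir class and the intersection cohomology of quotients of singular varieties}
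\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14F43, 14L24}

\begin{abstract}
Let a reductive group $G$ act linearly on a complex projective variety $X$ with arbitrary singularities and at least one stable point. Woolf showed that $\IH^*(X^{ss}\git G)$ is a direct summand of $\IH^*_G(X^{ss})$, by means of maps which depend on choices. We identify this summand. It is the kernel of the Casimir class in $H^4(BG)$, acting on the graded space attached to the nilpotent action of the hyperplane class. The underlying statement about perverse sheaves holds for every good quotient by a reductive normal subgroup and for all pure coefficients. We also determine all the other summands and, for connected groups, construct a canonical inclusion and projection.
\end{abstract}

\maketitle

\section*{Introduction}

Suppose $X$ is an irreducible complex projective variety, $L$ an ample line bundle on it and $G$ a connected reductive group acting on both. Assume for now that there is a stable point. If all semistable points are stable then $\IH^*_G(X^{ss})$ and $\IH^*(X^{ss}\git G)$ agree. Otherwise the first is infinite dimensional, and one would like to find the second inside it. Kirwan \cite{k3,k4} compared the two through a sequence of blowups, and Kiem \cite{kiem} found an explicit subspace when $X$ is smooth and the action is weakly balanced. Woolf \cite{woolf} proved, for any $X$, that $\IH^*(X^{ss}\git G)$ is a direct summand of $\IH_G^*(X^{ss})$. His theorem holds at the level of sheaves, and also for the quotient by a normal subgroup, but the maps depend on resolutions and on splittings in the decomposition theorem. Since then Kinjo \cite{kinjo} has shown that push-forward along a quotient map preserves purity, so that the whole direct image is a sum of shifted intersection complexes. For smooth stacks with symmetric tangent spaces the summands were determined by Bu, Davison, Ib\'a\~nez N\'u\~nez, Kinjo and P\u{a}durariu \cite{bdikp} and by Hennecart and Kinjo \cite{hk}, following Meinhardt and Reineke \cite{mr}. For the intersection complex of a singular $X$ we know of no earlier description of the summands.

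We show that Woolf's summand is singled out by two cup products. The class $\ell=c_1^G(L)$ acts nilpotently on $\IH_G^*(X^{ss})$, and so defines a monodromy filtration with associated graded space $\Gr^\ell$. Let $c\in H^4(BG)$ be the Casimir class, that is the trace form of a faithful representation. Then there is a canonical isomorphism of graded Hodge structures
\begin{equation}\label{first}
\IH^*(X^{ss}\git G)\;\cong\;\ker\Bigl(c:\Gr^\ell\,\IH_G^*(X^{ss})\longrightarrow \Gr^\ell\,\IH_G^{*+4}(X^{ss})\Bigr).
\end{equation}
No resolution or stratification appears here, and there is no condition on the singularities of $X$ or on the weights of the action. When there are no stable points the kernel is zero.

Formula (\ref{first}) comes from our main result, theorem \ref{main}, which is local on the quotient. Let $N$ be a reductive normal subgroup of any linear algebraic group $G$, let $X$ be any $G$-variety with a good quotient by $N$, and push a pure equivariant perverse sheaf forward to this quotient. The theorem says that the kernel of $c$ on the perverse cohomology is exactly the intermediate extension from the stable locus. We complete this in three ways. Theorem \ref{mult} gives the local system of every other summand. Theorem \ref{canonical} shows that, in the setting of \cite{woolf}, the inclusion and the projection can be defined without any choices. Corollary \ref{recipe} computes $\IH^*(X^{ss}\git G)$ by linear algebra from the torus-equivariant intersection cohomology of the whole of $X$.

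The reason behind the main result is a short argument with weights. The multiplicity space of a summand is a pure subspace of the equivariant cohomology of a stalk, and such a subspace can contain no torsion for the cohomology of the stabiliser. In \S\ref{background} we collect the results we use, of which Kinjo's is the most important. The main result is proved in \S\ref{kernel}, and the other summands are found in \S\ref{others}. In \S\ref{splitting} we remove the choices from Woolf's construction, and in \S\ref{projective} we return to projective varieties.

\tableofcontents

\section{Weights in the equivariant derived category}
\label{background}

Varieties are complex, reduced and separated. They may be reducible, except when we speak of their intersection cohomology. We write $d_X$ for the dimension of $X$ and use rational coefficients. Tate twists are omitted unless we are counting weights.

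For a linear algebraic group $G$ acting on $X$ let $\D_G(X)$ be the bounded below derived category of mixed Hodge modules on the stack $[X/G]$, see \cite{sa2,tub}. It lies over the equivariant derived category of \cite{bl}. All functors are derived. Perversity and weights are measured after forgetting the action, and $\pH^i$ denotes perverse cohomology. We write $H^*_{G,Z}(X,K)$ for equivariant cohomology with supports in a closed subset $Z$, and put $\IH^k_G(X)=H_G^{k-d_X}(X,\IC_G(X))$.

\begin{theorem}[\cite{bbd,sa1,sa2,tub,d3,dd}]
\label{weights}
\begin{enumerate}
\item A complex $K$ has weights $\le w$ if and only if $H^k(K_x)$ has weights $\le w+k$ for all $k$ and $x$. The functors $f^*,f_!$ preserve upper bounds on weights and $f_*,f^!$ preserve lower bounds. If $C$ has weights $\le 0$ then $\mathcal{H}om(C,-)$ preserves lower bounds.
\item A pure complex is isomorphic to the sum of its shifted perverse cohomology objects, and these are semisimple.
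\item Let $f$ be a projective equivariant morphism, $\eta$ the equivariant class of a relatively ample bundle and $K$ a pure perverse sheaf. Then $\eta^i:\pH^{-i}f_*K\to\pH^if_*K$ is an isomorphism for $i\geq0$. Furthermore $\eta$ determines a canonical isomorphism $f_*K\cong\bigoplus\pH^i(f_*K)[-i]$, namely Deligne's first splitting, which commutes with $t$-exact functors.
\item The ring $H^*(BG)$ is an integral domain, and $H^k(BG)$ is pure of weight $k$.
\end{enumerate}
\end{theorem}

The Leray spectral sequence over $BG$ has two consequences. If $K$ has weights $\ge w$ then $H^k_G(X,K)$ has weights $\ge w+k$. If $G$ is connected and each $H^k(X,K)$ is pure of weight $w+k$, then the same is true of $H_G^k(X,K)$, and $H_G^*(X,K)$ is free over $H^*(BG)$; compare \cite{weber}.

Next let $\cc^*$ act linearly on a closed subvariety $V$ of an affine or projective space. Let $V^0$ be the fixed locus and $V^+$ the disjoint union of the attracting sets of its components. There are maps $g:V^+\to V$ and $p:V^+\to V^0$.

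\begin{theorem}[{\cite[Lemma 6, Thm.~8]{braden}}]
\label{braden}
For an equivariant complex $P$ on $V^+$ the natural map $p_*P\to P|_{V^0}$ is an isomorphism. The hyperbolic localisation functor $p_*g^!$ takes pure equivariant complexes to pure complexes of the same weight.
\end{theorem}

From now until the end of \S\ref{splitting} we fix an exact sequence
$$
1\to N\to G\to H\to 1
$$
of linear algebraic groups with $N$ reductive, and a $G$-variety $X$ with a good quotient $\varphi:X\to Y=X\git N$. This means that $\varphi$ is affine and $N$-invariant and that $\mathcal{O}_Y=(\varphi_*\mathcal{O}_X)^N$. The semistable locus of a linear action is an example. The groups need not be connected. A point is stable if its $N$-orbit is closed and its stabiliser in $N$ is finite. The stable points form the preimage $X^s$ of an open set $j:Y^s\hookrightarrow Y$, which may be empty.

Each fibre of $\varphi$ contains one closed orbit $Nx$, and $N_x$ is reductive. By Luna's theorem \cite{luna}, which allows singularities, there is a \emph{slice} at $x$. This is an $N_x$-stable affine subvariety $V\ni x$ such that $V\git N_x\to Y$ is \'etale and the pull-back of $X$ along this map is $N\times_{N_x}V$.

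As in \cite{bl,woolf} we write $Q\varphi_*:\D_G(X)\to\D_H(Y)$ for the push-forward. Forgetting the action of $H$ turns it into the corresponding functor for $G=N$.

\begin{theorem}[{\cite[9.1]{bl}}]
\label{stable}
If $X=X^s$ then $Q\varphi_*[-d_N]$ preserves perverse sheaves, and takes $\IC_G(X)$ to $\IC_H(Y)$.
\end{theorem}

\begin{theorem}[{\cite[Thm.~1.1]{kinjo}}]
\label{kinjo}
The functor $Q\varphi_*$ commutes with arbitrary base change on $Y$, and takes pure complexes to pure complexes of the same weight.
\end{theorem}

Let $K\in\D_G(X)$ be a pure perverse sheaf of weight $w$. We put
$$
\A=Q\varphi_*K\qquad\text{and}\qquad \overline K=j_{!*}\bigl(\A[-d_N]|_{Y^s}\bigr).
$$
If $K=\IC_G(X)$ and $X^s\neq\emptyset$ then $\overline K=\IC_H(Y)$. The last two theorems show that $\overline K[d_N]$ is a direct summand of $\A$, with a complement supported on $Y\setminus Y^s$. This is the form which Woolf's theorem takes after \cite{kinjo}.

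\begin{remark}
\label{finite}
Although $\A$ is usually unbounded, only finitely many simple perverse sheaves occur in it. Indeed, by the Leray spectral sequence over $BN$, each occurs in the bounded non-equivariant complex $\varphi_*K$. So below a `general point' can be chosen for all degrees at once.
\end{remark}

\section{The kernel of the Casimir class}
\label{kernel}

We begin with the stalks of $\A$. Let $\Gamma$ be a reductive group with maximal torus $T$, acting on an affine variety $V$ with a fixed point $x$. Let $F$ be the fibre of $V\to V\git\Gamma$ through $x$. It is unchanged when we replace $\Gamma$ by its identity component $\Gamma^\circ$. For a cocharacter $\mu$ of $T$ put
$$
V_\mu=\{v\in V\ |\ \lim_{t\to0}\mu(t)v=x\}.
$$
Embedding $V$ in a representation, with $x$ at the origin, we see that these sets are closed and finite in number, and that each is stable under a Borel subgroup $B_\mu\supset T$. By the Hilbert--Mumford criterion $F=\bigcup_\mu\Gamma^\circ V_\mu$. The next lemma is well known, but we include a proof for arbitrary coefficients.

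\begin{lemma}
\label{contract}
For any bounded $P\in\D_\Gamma(F)$ the restriction $H^*_\Gamma(F,P)\to H_\Gamma^*(P_x)$ is an isomorphism.
\end{lemma}
\begin{proof}
Taking invariants under $\Gamma/\Gamma^\circ$, we may assume $\Gamma$ connected. It is enough to show that $P_x=0$ implies $H^*_\Gamma(F,P)=0$. Choose one $\mu$ for each of the sets $V_\mu$. The map $\pi:\coprod\Gamma\times_{B_\mu}V_\mu\to F$ is proper and surjective, so the cone $C$ of $\qq_F\to\pi_*\qq$ has no cohomology sheaves in negative degrees. By the projection formula and theorem \ref{braden},
$$
H^*_\Gamma(F,P\otimes\pi_*\qq)=\bigoplus H^*_{B_\mu}(V_\mu,P)=0 .
$$
Hence $H_\Gamma^k(F,P)\cong H_\Gamma^{k-1}(F,P\otimes C)$. The stalk of $P\otimes C$ at $x$ is again zero, so we may repeat this to get $H^k_\Gamma(F,P)\cong H_\Gamma^{k-n}(F,P\otimes C^{\otimes n})$. The last group vanishes for large $n$.
\end{proof}

Let $Nx$ be the closed orbit over $y\in Y$. Base change, Luna's theorem and the lemma show that restriction is an isomorphism of mixed Hodge structures
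\begin{equation}\label{stalk}
H^*(\A_y)\cong H^*_{N_x}(K_x).
\end{equation}
The stalk $K_x$ need not be pure, and we cannot expect this module to be free over $H^*(BN_x)$. However its part of highest weight has no torsion.

\begin{lemma}
\label{top}
Let $\Gamma$ be a linear algebraic group and let $P\in\D_\Gamma(pt)$ be bounded, with weights $\le w$. Then
$$
\mathrm{top}(P):=\bigoplus_k\Gr^W_{w+k}H^k_\Gamma(P)
$$
is a torsion-free $H^*(B\Gamma)$-module.
\end{lemma}
\begin{proof}
Both the ring and the module embed in their counterparts for $\Gamma^\circ$, so we may assume $\Gamma$ connected. The truncations of $P$ then give exact sequences
\begin{multline*}
H^{k-b-1}(B\Gamma)\otimes H^b(P)\to H^k_\Gamma(\tau_{<b}P)\\
\to H^k_\Gamma(\tau_{\le b}P)\to H^{k-b}(B\Gamma)\otimes H^b(P)
\end{multline*}
of mixed Hodge structures. The first term has weights $\le w+k-1$. Applying the exact functor $\Gr^W_{w+k}$ and summing over $k$ we obtain an exact sequence of modules
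$$
0\to\mathrm{top}(\tau_{<b}P)\to\mathrm{top}(\tau_{\le b}P)\to H^*(B\Gamma)\otimes\Gr^W_{w+b}H^b(P).
$$
The last module is free. The result follows by induction on $b$.
\end{proof}

We now locate the summands of $\A$ inside the stalks (\ref{stalk}), using the intersection forms of de Cataldo and Migliorini \cite{dcm}. Forget the action of $H$. For an irreducible closed subvariety $\imath:Z\hookrightarrow Y$ let $\A^i_Z$ be the sum of the simple summands of $\pH^i\A$ whose support is $Z$. It is the intersection complex of a local system $\LL_Z^{i-d_Z}$ on a dense open subset of $Z$, and
\begin{equation}\label{decomp}
\A\cong\bigoplus_{Z,k}\IC(Z;\LL_Z^k)[-k-d_Z].
\end{equation}

\begin{lemma}
\label{form}
Over a dense open subset of $Z$ we have
$$
\LL_Z^k=\im\bigl(\mathcal{H}^k(\imath^!\A)\to\mathcal{H}^k(\imath^*\A)\bigr).
$$
For any morphism $\A\to\A[m]$, the map it induces on these images is the one it induces on the $\A_Z^i$ through perverse cohomology.
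\end{lemma}
\begin{proof}
Let $P$ be a simple perverse sheaf. If its support is $Z$ then $\imath^!P=\imath^*P$. Otherwise, near a general point of $Z$, the complex $\imath^!P$ lies in degrees $>-d_Z$ and $\imath^*P$ lies in degrees $<-d_Z$. With (\ref{decomp}) this gives the first statement. For the second, write the morphism as a matrix with respect to (\ref{decomp}). Both induced maps are given by the entry which goes from the summand indexed by $(Z,k)$ to the one indexed by $(Z,k+m)$.
\end{proof}

A class $c\in H^m_G(X)$ gives a morphism $K\to K[m]$ of the underlying equivariant complexes, and hence maps $c:\pH^i\A\to\pH^{i+m}\A$ of perverse sheaves. We write $c_x\in H^m(BN_x)$ for its restriction to the orbit $Nx$.

\begin{proposition}
\label{dichotomy}
Let $Nx$ be the closed orbit over a general point $y$ of $Z$. Then $c$ acts injectively on $\bigoplus_i\A_Z^i$ if $c_x\ne0$, and acts as zero if $c_x=0$.
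\end{proposition}
\begin{proof}
By lemma \ref{form} and (\ref{stalk}), the fibre $\LL^k_{Z,y}$ is a mixed Hodge substructure of $H^k_{N_x}(K_x)$, and $c$ acts on it as multiplication by $c_x$. Since $\A$ is pure of weight $w$, this fibre is pure of weight $w+k$. Therefore $\LL^*_{Z,y}$ maps injectively to $\mathrm{top}(K_x)$. As $K_x$ has weights $\le w$, lemma \ref{top} shows that a non-zero $c_x$ acts injectively on $\LL^*_{Z,y}$. Finally, a map of local systems on a connected base which is injective (or zero) at one point is so everywhere, and then so is its intermediate extension.
\end{proof}

\begin{definition}
A class $c\in H^m_G(X)$ with $m>0$ is \emph{nondegenerate} if $c_x\neq0$ whenever $Nx$ is closed and $N_x$ is infinite. The \emph{Casimir class} of a faithful representation $U$ of $G$ is $2\,\mathrm{ch}_2(U)\in H^4(BG)$. It corresponds to the invariant polynomial $\xi\mapsto\mathrm{tr}_U(\xi^2)$.
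\end{definition}

A Casimir class is nondegenerate on every $X$. To see this note that an infinite reductive group $N_x$ contains a copy of $\cc^*$. If its weights on $U$ are $a_1,\dots,a_n$ then the class restricts to $(\sum a_i^2)u^2\ne0$ in $H^*(B\cc^*)=\qq[u]$. A Casimir class is also a Hodge class, so it acts by morphisms of Hodge modules.

\begin{theorem}
\label{main}
Let $K\in\D_G(X)$ be a pure perverse sheaf and let $c\in H^m_G(X)$ be nondegenerate, for instance a Casimir class. Then
$$
\ker\bigl(c:\pH^i(Q\varphi_*K)\to\pH^{i+m}(Q\varphi_*K)\bigr)=
\begin{cases}\overline K& i=-d_N,\\ 0& i\ne-d_N.\end{cases}
$$
In particular, the kernel of $c$ on $\bigoplus_i\pH^i(Q\varphi_*\IC_G(X))$ is $\IC_H(X\git N)$ if there is a stable point, and is zero otherwise.
\end{theorem}
\begin{proof}
We may check this after forgetting the action of $H$. The class $c$ preserves each $\bigoplus_i\A_Z^i$. If $Z$ meets $Y^s$ then, by theorem \ref{stable}, $\A^i_Z$ vanishes for $i\ne-d_N$, and so $c$ acts on it as zero. The sum of these terms is $\overline K$. If $Z$ does not meet $Y^s$ then every closed orbit over $Z$ has an infinite stabiliser, and $c$ is injective on $\bigoplus_i\A^i_Z$ by proposition \ref{dichotomy}.
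\end{proof}

\begin{remarks}
\begin{enumerate}
\item For $K=\IC_G(X)$ nondegeneracy is also necessary. Suppose $Nx$ is closed, $N_x$ is infinite and $c_x=0$. Then $c$ acts as zero on $H^*(\A_y)$, and so on the stalk cohomology at $y$ of every $\pH^i\A$. If the conclusion held then $c$ would be split injective for $i\neq-d_N$, and $H^*(\A_y)$ would be finite dimensional. But by lemma \ref{top} the class $1\in H_{N_x}^{-d_X}(K_x)$ generates a free $H^*(BN_x)$-module.
\item The statement is \'etale local on $Y$. By \cite[Thm.~4.12]{ahr} it therefore extends to any stack of finite type with affine diagonal and a good moduli space, for any class of positive degree which is non-zero on each infinite stabiliser of a closed point.
\item Powers of a Casimir class embed $\pH^{-d_N-i}\A$ in $\pH^{-d_N+i}\A$ for even $i\geq0$. This is a one-sided relative hard Lefschetz theorem for $\varphi$. The same holds for odd $i$ if there is a nondegenerate class of degree two, as there is when $G$ is a torus. We have not been able to decide whether such embeddings exist for odd $i$ in general.
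\end{enumerate}
\end{remarks}

\section{The other summands}
\label{others}

To know $\A$ up to isomorphism is to know the local systems $\LL_Z^k$ in (\ref{decomp}). By lemma \ref{form} they are subsystems of the local systems with fibres $H^k_{N_x}(K_x)$, so it is enough to describe one fibre of each as a subspace. We do so by passing to a maximal torus.

Let $\Gamma$ be connected and reductive, with maximal torus $T$ and Weyl group $\mathcal W$. Let $\Delta\in H^{2\nu}(BT)$ be the product of the $\nu$ positive roots. For a $\Gamma$-variety $V$ and $P\in\D_\Gamma(V)$ we have
$$
H_T^*(V,P)=H^*(BT)\otimes_{H^*(B\Gamma)}H^*_\Gamma(V,P).
$$
Multiplication by $\Delta$ identifies $H^*_\Gamma(V,P)$ with the anti-invariant part $H^*_T(V,P)^{\sgn}$. For a Borel subgroup $B\supset T$, integration over $\Gamma/B$ is a map $\partial_B:H^*_T(V,P)\to H_\Gamma^{*-2\nu}(V,P)$ satisfying
\begin{equation}\label{gysin}
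\Delta\cdot\partial_B=\pm\sum_{s\in\mathcal W}\sgn(s)\,s.
\end{equation}
Suppose $P$ is bounded and pure of weight $w$. For a closed invariant subset $S\subset V$ the group $H^k_{\Gamma,S}(V,P)$ has weights $\ge w+k$. Let $I_\Gamma(S)\subset H^*_\Gamma(V,P)$ be the image of its \emph{lowest part} $\bigoplus_kW_{w+k}H^k_{\Gamma,S}(V,P)$, and define $I_T(S)$ in the same way.

\begin{lemma}
\label{induction}
Let $S_1,\dots,S_n$ be closed subsets of $V$ which are permuted by the normaliser of $T$. Suppose each $S_a$ is stable under a Borel subgroup $B_a\supset T$, and put $S=\bigcup\Gamma S_a$. Then
$$
\Delta\cdot I_\Gamma(S)=\Bigl(\sum_aI_T(S_a)\Bigr)^{\sgn}.
$$
\end{lemma}
\begin{proof}
The map $\pi:\coprod\Gamma\times_{B_a}S_a\to V$ is proper with image $S$. Let $C$ be the cone of $\qq_S\to\pi_*\qq$. Its stalks on $S$ are the reduced cohomology groups of non-empty complete varieties, so $C$ has weights $\le0$. Consider the exact sequence
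$$
H^k_\Gamma\bigl(V,\mathcal{H}om(\pi_*\qq,P)\bigr)\to H^k_{\Gamma,S}(V,P)\to H_\Gamma^{k+1}\bigl(V,\mathcal{H}om(C,P)\bigr).
$$
The last term has weights $\ge w+k+1$. By strictness the first map is onto on $W_{w+k}$.

On its $a$th component $\pi$ is a closed embedding in $\Gamma\times_{B_a}V$ followed by a smooth proper map with fibre $\Gamma/B_a$. So the first term is $\bigoplus_aH^{k+2\nu}_{T,S_a}(V,P)(\nu)$, and it maps to $H^k_\Gamma(V,P)$ by forgetting supports and applying the $\partial_{B_a}$. Hence $I_\Gamma(S)=\sum_a\partial_{B_a}I_T(S_a)$. The subspace $\sum_aI_T(S_a)$ is $\mathcal W$-stable, and the result follows from (\ref{gysin}).
\end{proof}

Return to an irreducible closed subvariety $Z\subset Y$. Replace $Y$ by an affine open set meeting $Z$, and choose a map $h:Y\to\cc^{d_Z}$ which is finite on $Z$. Let $y$ be a general point of $Z$ and $Nx$ the closed orbit over it. Put $Y'=h^{-1}(h(y))$ and $X'=\varphi^{-1}(Y')$, and let $V$ be a slice at $x$ for the action of $N$ on $X'$. Take $T$ and $\Delta$ as above for the group $N_x^\circ$. For each cocharacter $\mu$ of $T$ put
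$$
J_\mu=\im\bigl(H^*_{T,V_\mu}(V,K|_V)\to H_T^*(K_x)\bigr),
$$
and let $J$ be the sum of these finitely many $H^*(BT)$-submodules.

\begin{theorem}
\label{mult}
\begin{enumerate}
\item The fibre at $y$ of the local system attached to $Z$ in (\ref{decomp}) is
$$
\LL^*_{Z,y}=\{\,a\in H^*_{N_x}(K_x)\ |\ \Delta\cdot a\in J\,\}.
$$
\item Suppose $\mu$ has the same fixed points on $V$ as $T$. Let $m_\mu$ be the graded multiplicity space of the skyscraper sheaf at $x$ in the hyperbolic localisation of $K|_V$ for $\mu$. Then $J_\mu\cong H^*(BT)\otimes m_\mu$, and $J/J_\mu$ is a torsion module.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Choose Whitney stratifications adapted to $K$ and to $\A$, using remark \ref{finite}. The general value $h(y)$ is a regular value on every stratum. So the two restrictions of $K$ to $X'$, with and without supports, agree up to shift and twist, and $K|_{X'}$ is pure. For the same reason each intersection complex in (\ref{decomp}) restricts on $Y'$ to a shifted intersection complex, whose support has dimension smaller by $d_Z$. Every support passing through $y$ contains $Z$. Thus the part of $\A|_{Y'}$ supported at $y$ is $\LL^*_{Z,y}$.

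Now $\A|_{Y'}$ is the push-forward of $K|_{X'}$ by base change, and its pull-back to $V\git N_x$ is the push-forward of $K|_V$. The last complex is pure because $N\times V\to X'$ is smooth. Let $F$ be the fibre of $V\to V\git N_x$ through $x$. Lemma \ref{form}, for the point $y$, and lemma \ref{contract} give
$$
\LL^*_{Z,y}=\im\bigl(H^*_{N_x,F}(V,K|_V)\to H^*_{N_x}(K_x)\bigr).
$$
This image consists of the invariants of the component group in the corresponding image for $N_x^\circ$. So we may assume that $\Gamma=N_x$ is connected.

In degree $k$ the source has weights $\ge w+k$ and the target has weights $\le w+k$. By strictness the image is that of the lowest part, so it is the restriction of $I_\Gamma(F)$ to $x$. Likewise $J_\mu$ is the restriction of $I_T(V_\mu)$. Apply lemma \ref{induction} to the sets $V_\mu$ and restrict to $x$. Restriction commutes with $\mathcal W$, so we obtain $\Delta\cdot\LL^*_{Z,y}=J^{\sgn}$, which is the assertion.

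(2) With the notation of theorem \ref{braden} put $K_\mu=p_*g^!(K|_V)\in\D_T(V^T)$, and let $\imath_x$ be the inclusion of $x$ in $V^T$. Since $V_\mu=p^{-1}(x)$, the map defining $J_\mu$ factors as
$$
H^*_{T,V_\mu}(V,K|_V)=H_T^*(\imath_x^!K_\mu)\to H^*_T(\imath_x^*K_\mu)\to H^*_T(K_x).
$$
The complex $K_\mu$ is pure, so it is a sum of shifted simple perverse sheaves, on which the connected group $T$ acts trivially. As in lemma \ref{form}, the first arrow therefore has image $H^*(BT)\otimes m_\mu$. The second arrow is induced by $g_*g^!\to\id$. There are no $T$-fixed points in $V\setminus V^+$, so by the localisation theorem its kernel is torsion. It is therefore injective on this free module.

Finally, for every cocharacter $\mu'$ the only $T$-fixed point of $V_{\mu'}$ is $x$. By localisation again, every $J_{\mu'}$ contains the image of $H^*_{T,\{x\}}(V,K|_V)$ with a torsion quotient. Hence $J/J_\mu$ is torsion.
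\end{proof}

\begin{example}
The supports found in \cite{bdikp,hk} are images of fixed loci of tori. For singular $X$ there can be others. Let $C\subset\cc^4$ be the cone $a_1z_2=a_2z_1$ and let $X=C\times\cc$. Let $N=G=\cc^*$ act with weight $1$ on $a_1,a_2$, weight $0$ on $z_1,z_2$ and weight $-1$ on the last factor. Then $Y\cong C$, and the fixed locus is the plane $\Pi$ with coordinates $z_1,z_2$. Both hyperbolic localisations of $\IC(X)[-4]$ are $\qq_\Pi[-2]\oplus\qq_0[-4]$, as one sees on a small resolution of $C$. So for $Z=\Pi$, and again for $Z=\{0\}$, the two modules $J_{\pm1}$ are free on one generator of the same degree. They agree up to torsion, and so are equal. The theorem gives
$$
Q\varphi_*\IC_G(X)[-4]\cong\IC(Y)[-3]\oplus\bigoplus_{k\ge1}\bigl(\qq_\Pi[-2k]\oplus\qq_0[-2k-2]\bigr).
$$
The origin is a support, although the stabiliser is constant along $\Pi$.
\end{example}

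\section{Defining a canonical splitting}
\label{splitting}

In this section $G$ and $N$ are connected, $X$ is irreducible and $X^s\ne\emptyset$. Woolf obtains his inclusion from a compactification of $\varphi$ and his projection from a resolution of the action. We keep this plan, but supply a compactification and a resolution which are dictated by the group and come with relatively ample classes. For smooth projective varieties, the use of hard Lefschetz to fix a projection appears in \cite{k3} and \cite{jkkw}.

\begin{lemma}
\label{deligne}
Let $f:V\to V'$ be a surjective projective equivariant morphism of irreducible varieties, whose general fibre is irreducible of dimension $e$. An equivariant relatively ample class determines equivariant morphisms
$$
\IC(V')[e]\to f_*\IC(V)\to\IC(V')[e]
$$
which, over a dense open set, induce the identity of the constant sheaf on $\mathcal H^{-d_V}$.
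\end{lemma}
\begin{proof}
Over a dense open set the lowest cohomology sheaf of $f_*\IC(V)$ is the constant sheaf, in degree $-d_V$. So the part of $\pH^{-e}f_*\IC(V)$ with support $V'$ is canonically $\IC(V')$. Now use Deligne's splitting and the decomposition by supports.
\end{proof}

The connected centre $S$ of $N$ is a normal torus in the connected group $G$, and so is central. Fix characters $\chi_1,\dots,\chi_s$ of $G$ whose restrictions form a basis for the rational characters of $S$. They exist: if $S$ acts with finite kernel on a representation $U$ of $G$, then we can select them from the determinants of the $S$-weight spaces of $U$.

We first compactify $\varphi$, using a filtration of the type introduced by Popov \cite{popov}. For a dominant weight $\omega$ of $N$ write $\omega|_S=\sum a_i\chi_i|_S$ and put
$$
|\omega|=\langle\omega,2\rho^\vee\rangle+\sum|a_i|,
$$
where $2\rho^\vee$ is the sum of the positive coroots. Let $\mathcal R_n\subset\varphi_*\mathcal O_X$ be the sum of the $N$-isotypic components whose highest weights satisfy $|\omega|\le n$. Then $\mathcal R_0=\mathcal O_Y$ and $\mathcal R_m\mathcal R_n\subset\mathcal R_{m+n}$. Each $\mathcal R_n$ is $G$-stable because $G$ is connected.

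The algebra $\mathcal R=\bigoplus\mathcal R_nt^n$ is finitely generated over each affine open subset of $Y$. To see this recall that a commutative algebra with a rational action of $N$ is finitely generated if and only if its invariants under a maximal unipotent subgroup are \cite[Thm.~16.2]{gross}. Let $f_1,\dots,f_k$, of weights $\omega_1,\dots,\omega_k$, generate these invariants in $\varphi_*\mathcal O_X$. The invariants in $\mathcal R$ are spanned by the monomials $f_1^{b_1}\cdots f_k^{b_k}t^n$ with $|\sum b_i\omega_i|\le n$. The exponents are the lattice points of a rational polyhedral cone, so Gordan's lemma applies.

Thus $\bar X=\mathrm{Proj}_Y\mathcal R$ is an irreducible $G$-variety with a projective map $\bar\varphi$ to $Y$ and a relatively ample rational class. It contains $X$ as the dense open set $t\neq0$. The general fibre of $\bar\varphi$ is the closure of a stable orbit, and so is irreducible of dimension $d_N$. Lemma \ref{deligne} and restriction give morphisms
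$$
\IC_G(Y)[d_N]\to\bar\varphi_*\IC_G(\bar X)\to\varphi_*\IC_G(X)
$$
in $\D_G(Y)$. Since $\IC_G(Y)$ is the pull-back of $\IC_H(Y)$, their composite is adjoint to a morphism
$$
\lambda:\IC_H(Y)[d_N]\to Q\varphi_*\IC_G(X).
$$

For the projection we perturb the quotient using the flag variety $\mathcal B$ of $N$, as in the shift desingularisation of \cite{ms}. Put $\nu=d_{\mathcal B}$. The group $G$ acts on $\mathcal B$ by conjugation. Let $L_0$ be the anticanonical bundle of $\mathcal B$. Order the simple roots, and let $L_1,\dots,L_r$ be the relative tangent bundles of the corresponding $\pp^1$-fibrations of $\mathcal B$, followed by the characters $\chi_1,\dots,\chi_s$. All of these are $G$-equivariant line bundles.

Let $X_0\subset X\times\mathcal B$ be the $N$-semistable locus for $L_0$ relative to $Y$, that is, formed over each affine open subset of $Y$. Put $Y_0=X_0\git N$. Inductively let $X_i\subset X_{i-1}$ be the semistable locus for $L_i$ relative to $Y_{i-1}$, and put $Y_i=X_i\git N$. This makes sense because $X_{i-1}\to Y_{i-1}$ is affine. We obtain a tower
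$$
\sigma:Y_r\to\dots\to Y_0\to Y
$$
of projective $H$-equivariant maps, and a power of $L_i$ descends to a relatively ample bundle on $Y_i$. Every $X_i$ contains $X^s\times\mathcal B$. So the general fibre of $Y_0\to Y$ is a quotient of $\mathcal B$ by a finite group, and the other maps are birational.

Every point of $X_r$ is stable. Indeed the stabiliser of a point with closed orbit is reductive and lies in a Borel subgroup, so its identity component is a torus. By semistability this torus acts trivially on the fibre of each $L_i$. It is therefore killed by the simple roots and by the $\chi_i$, and so is trivial.

The map $X_r\to X$ is smooth of relative dimension $\nu$. Pulling back along it, and then using theorem \ref{stable} on $X_r$ and lemma \ref{deligne} at each step of the tower, we obtain
$$
Q\varphi_*\IC_G(X)\to\sigma_*\IC_H(Y_r)[d_N-\nu]\to\IC_H(Y)[d_N].
$$
Let $\kappa$ be the average of these composites over all orderings of the simple roots.

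\begin{theorem}
\label{canonical}
The morphisms $\lambda$ and $\kappa$ of complexes of Hodge modules satisfy $\kappa\lambda=\id$. They depend only on the action and on $\chi_1,\dots,\chi_s$, and they commute with restriction to $H$-stable open subsets of $Y$. There is such a pair depending on no choices at all in each of the following cases:
\begin{enumerate}
\item $N$ is semisimple;
\item $X$ is given as the $N$-semistable locus in a projective variety with an ample $G$-linearised line bundle $L$.
\end{enumerate}
\end{theorem}
\begin{proof}
Over a dense open subset of $Y$ both morphisms induce the identity of the constant sheaf on $\mathcal H^{-d_X}$. As in \cite{woolf}, this forces $\kappa\lambda=\id$, because the endomorphisms of $\IC_H(Y)$ are scalars. The constructions use nothing but the $\chi_i$, and each step commutes with restriction to an open subset of $Y$.

In case (1) we have $s=0$. In case (2) let $U$ be the space of sections of the least very ample power of $L$. Since there is a stable point, $S$ acts on $U$ with finite kernel. Average $\lambda$, and also $\kappa$, over the finitely many lists $\chi_1,\dots,\chi_s$ which can be selected from the determinants of the $S$-weight spaces of $U$. The averages still induce the identity on $\mathcal H^{-d_X}$ generically, so their composite is the identity.
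\end{proof}

\begin{corollary}
In either case $\IH^*_H(X\git N)$ is canonically a direct summand of $\IH^*_G(X)$, as a mixed Hodge structure and as an $H^*(BH)$-module.
\end{corollary}

\section{Projective quotients}
\label{projective}

We now change notation. Let $X$ be an irreducible projective variety with an ample line bundle $L$, linearised for a reductive group $G$. We apply the previous sections with $N=G$ to the quotient $\varphi:X^{ss}\to Y=X^{ss}\git G$. A power of $L$ descends to an ample bundle on $Y$, so $\ell=c_1^G(L)$ acts nilpotently on $\IH_G^*(X^{ss})$. Its monodromy filtration is
$$
M_n=\sum_{a,b\ge0,\ a-b=n}\ker\ell^{a+1}\cap\im\ell^b,
$$
and we put $\Gr^\ell_n=M_n/M_{n-1}$. On a Jordan block with basis $e,\ell e,\dots,\ell^pe$, the subspace $M_n$ is spanned by the $\ell^qe$ with $p-2q\le n$. Any operator commuting with $\ell$, such as a Casimir class $c$, preserves this filtration.

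\begin{theorem}
\label{global}
If $X^s\ne\emptyset$ then there is a canonical isomorphism of Hodge structures
$$
\IH^{k}(X^{ss}\git G)\cong\ker\bigl(c:\Gr^\ell\,\IH^k_G(X^{ss})\to\Gr^\ell\,\IH_G^{k+4}(X^{ss})\bigr),
$$
compatible with $\ell$. This kernel lies in $\Gr^\ell_{d_Y-k}$. If $X^s=\emptyset$ then the kernel is zero.
\end{theorem}
\begin{proof}
Take $K=\IC_G(X^{ss})$. A decomposition of $\A$ gives an isomorphism
$$
\IH_G^{*+d_X}(X^{ss})=H^*(Y,\A)\cong\bigoplus_{i,q}H^q(Y,\pH^i\A)
$$
which commutes with $\ell$, because $\ell$ comes from $Y$. By hard Lefschetz on $Y$, the subspace $M_n$ is the sum of the terms with $q\ge-n$. In other words $M_n\cap H^p(Y,\A)$ is the image of $H^p(Y,{}^p\tau_{\le p+n}\A)$; for projective morphisms this is due to \cite{dcm}. Hence there is a canonical isomorphism
$$
\Gr^\ell_n\cong\bigoplus_iH^{-n}(Y,\pH^i\A),
$$
under which $c$ acts through the maps $\pH^i\A\to\pH^{i+4}\A$. These are maps of semisimple objects, so taking their kernels commutes with taking cohomology. By theorem \ref{main} the kernel of $c$ on $\Gr_n^\ell$ is $H^{-n}(Y,\overline K)$, in the term $i=-d_G$. It is zero if $X^s=\emptyset$. Otherwise it is $\IH^{d_Y-n}(Y)$, and its degree in $\IH_G^*(X^{ss})$ is $d_X-d_G-n=d_Y-n$.
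\end{proof}

The proof also shows that the kernel has a graded complement which is stable under $c$, and so is free over $\qq[c]$. This sharpens the inequality of Betti numbers given by \cite{woolf}.

\begin{corollary}
If $X^s\neq\emptyset$ then the numbers $\delta_k=\dim\IH^k_G(X^{ss})-\dim\IH^k(X^{ss}\git G)$ satisfy $0\le\delta_k\le\delta_{k+4}$ for all $k$.
\end{corollary}

Finally we eliminate the semistable locus from the formula. Suppose $G$ is connected, with $T$, $\mathcal W$, $\Delta$ and $\nu$ as in \S\ref{others}. Replacing $L$ by a power, we may assume that $X\subset\pp(U)$ for a representation $U$ and that $L=\mathcal O(1)$. Let $\theta_1,\dots,\theta_n\in H^2(BT)$ be the weights of $U$. For each cocharacter $\mu$ of $T$ put
$$
f_\mu=\prod_{\langle\theta_i,\mu\rangle>0}(\ell+\theta_i),\qquad\text{and let}\qquad
E=\IH^*_T(X)\Big/\sum_\mu\ker f_\mu .
$$
Write $X^{ss}_T$ for the semistable locus of $T$. The first part of the next result is a version for singular varieties of a theorem of Tolman and Weitsman \cite{tw}. The comparison between $G$ and $T$ is due to Brion \cite{brion} and Brion and Joshua \cite{bj}.

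\begin{proposition}
\label{presentation}
Restriction gives an isomorphism $E\cong\IH_T^*(X^{ss}_T)$, and multiplication by $\Delta$ induces an isomorphism $\IH_G^{*-2\nu}(X^{ss})\cong E^{\sgn}$.
\end{proposition}
\begin{proof}
Let $U_m$ be the weight spaces of $\mu$ and put $S_\mu=X\cap\pp(U_{>0})$. We claim that $\ker f_\mu$ is the kernel of restriction to $X\setminus S_\mu$. The class $f_\mu$ vanishes on $\pp(U_{>0})$, so it kills every class supported on $S_\mu$. For the converse it suffices to show that $f_\mu$ is injective on $\IH^*_T(X\setminus S_\mu)$.

The variety $X\setminus S_\mu$ is filtered by the attracting sets of the projective varieties $X\cap\pp(U_m)$ with $m\le0$. By theorem \ref{braden} the cohomology of $\IC(X)$ with supports in each of these sets is pure. So $\IH^*(X\setminus S_\mu)$ is pure, and $\IH_T^*(X\setminus S_\mu)$ is free over $H^*(BT)$. The product $g_\mu$ of the remaining factors $\ell+\theta_i$ vanishes on $\pp(U)\setminus\pp(U_{>0})$, which retracts onto $\pp(U_{\le0})$. The resultant of $f_\mu$ and $g_\mu$, as polynomials in $\ell$, is a non-zero element of $H^*(BT)$ in the ideal $(f_\mu,g_\mu)$. The claim follows.

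Since $\IH_T^*(X)$ and $\IH^*_G(X)$ are pure, we have $\ker f_\mu=I_T(S_\mu)$, and the kernel of $\IH^*_G(X)\to\IH_G^*(X^{ss})$ is $I_G(X\setminus X^{ss})$. This restriction is onto. Indeed its target is pure by theorem \ref{kinjo}, as $Y$ is projective, while the next term in the long exact sequence has strictly larger weights. By the Hilbert--Mumford criterion $X\setminus X^{ss}=\bigcup GS_\mu$. Lemma \ref{induction} now gives the second isomorphism. The first is the case $G=T$.
\end{proof}

\begin{corollary}
\label{recipe}
If $X$ has a stable point for $G$ then
$$
\IH^{*-2\nu}(X^{ss}\git G)\;\cong\;\ker\bigl(c:\Gr^\ell E\to\Gr^\ell E\bigr)^{\sgn}\;\cong\;\IH^*(X^{ss}_T\git T)^{\sgn}.
$$
In particular $\IH^*(X^{ss}\git G)$ is determined by the graded $H^*(BG)[\ell]$-module $\IH^*_G(X)$.
\end{corollary}
\begin{proof}
The operators $\ell$ and $c$ commute with $\mathcal W$ and with the isomorphisms of proposition \ref{presentation}. A Casimir class for $G$ restricts to one for $T$, and a point which is stable for $G$ is stable for $T$. So we can apply theorem \ref{global} to both groups. For the last statement, $\IH_T^*(X)$ and its $\mathcal W$-action are obtained from $\IH_G^*(X)$ by extension of scalars.
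\end{proof}

\begin{example}
Let $SL_2$ act on the space $\pp^6$ of binary sextics. Here $H^*(BT)=\qq[u]$ and, up to a scalar, $c=u^2$. We have $f_\pm=(\ell\pm2u)(\ell\pm4u)(\ell\pm6u)$, and $\ker f_\mp$ is generated by
$$
\ell f_\pm=\ell^2(\ell^2+44c)\pm12u\ell(\ell^2+4c).
$$
Putting $b=\ell^2+4c$ we find $H_G^*(X^{ss})=\qq[\ell,b]/(\ell^4,\ell b)$. The classes $1,\ell,\ell^2,\ell^3$ lie in $\Gr_n^\ell$ for $n=3,1,-1,-3$, where they are killed by $c=(b-\ell^2)/4$. The positive powers of $b$ span $\Gr_0^\ell$, where $c$ is injective. So the quotient has Poincar\'e polynomial $1+t^2+t^4+t^6$, in agreement with its classical description as a weighted projective space. Note that the kernel of $c$ on $H^*_G(X^{ss})$ itself is spanned by $\ell^2$ and $\ell^3$ alone. The passage to $\Gr^\ell$ in (\ref{first}) therefore cannot be omitted.
\end{example}

\end{document}
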